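\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{Morse theory without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Morse inequalities, with a local term for each critical component and an explicit remainder, for every $C^1$ function on a closed manifold. We also show that every smooth closed 1-form is exact near its zeros, and deduce Novikov inequalities for all such forms.
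\end{abstract}

\maketitle

Let $f$ be a real function on a closed manifold $M$, and write $P_t$ for the Poincar\'e polynomial in singular homology over a field $\FF$. The main theorem of Kirwan and Penington \cite{KP} says that if $f$ is smooth and the set $\cD$ of components of its critical set $\Crit(f)$ is finite, then
\begin{equation}\label{KPineq}
\sum_{C\in\cD}P_t(\cN_C,\partial_-\cN_C)=P_t(M)+(1+t)R(t).
\end{equation}
Here $\cN_C$ is a small Morse neighbourhood of $C$, the downward gradient flow leaves it through $\partial_-\cN_C$, and $R$ has nonnegative coefficients. They can also assume only that there are finitely many critical values, at the price of grouping components together. In this article we remove the finiteness assumption altogether. There may be uncountably many critical values and critical components, the components may accumulate on one another, and $f$ need only be of class $C^1$.

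Earlier work on degenerate functions falls into three groups.

(i) {\bf Finite decompositions}. The inequalities of Bott \cite{Bott}, Gromoll and Meyer \cite{GM}, Conley and Zehnder \cite{CZ} and \cite{KP} divide the critical set into finitely many mutually isolated pieces. The sheaf-theoretic inequalities of \cite{KS,ST} also assume finitely many critical values. Novikov's inequalities for closed 1-forms \cite{Novikov} have been extended to Bott-type and minimally degenerate zeros \cite{BF,BS}, and \cite{KP} indicates a further extension in its own setting.

(ii) {\bf Caps and barcodes}. Morse's theory of caps \cite{Morse}, recast in terms of persistent homology by Bauer, Medina-Mardones and Schmahl \cite{BMS}, needs no finiteness assumption. Its inequalities count changes in the homology of the sublevel sets, that is, endpoints of bars in the barcode of $f$. These counts are attached to whole levels, and our task is to distribute them among the critical components. For other approaches in great generality see \cite{Benci,Deg}; in particular, lower limits and Morse series with infinite coefficients are used by Benci.

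(iii) {\bf Witten's deformation}. The analytic method of \cite{Witten} gives a second proof of \eqref{KPineq} in \cite{KP}. Le Peutrec, Nier and Viterbo \cite{LNV} showed that the barcode governs the exponentially small eigenvalues of the deformed Laplacian when there are finitely many critical values, and conjectured the same in general.

For an arbitrary $C^1$ function let $\cD_c$ be the set of components of $\Crit(f)\cap f^{-1}(c)$, and put $\cD=\bigcup_c\cD_c$. If $f$ is smooth then, by Sard's theorem, $\cD$ is just the set of components of $\Crit(f)$. Each $C\in\cD_c$ has arbitrarily small Morse neighbourhoods $N$, cut off at levels $a<c<b$ (Definition \ref{Mn}). Their homology need not stabilise as they shrink, so we take the smallest limiting value:
$$
m_i(C)=\liminf_{N\to C}\ \dim H_i\bigl(N,N\cap\{f<a\}\bigr),\qquad P_t(f;C)=\sum_i m_i(C)\,t^i .
$$
This depends only on the germ of $f$ along $C$, and it is the term in \eqref{KPineq} under the hypotheses of \cite{KP}. Our main result, Theorem \ref{main}, is that for \emph{every} $C^1$ function
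\begin{equation}\label{intro}
\sum_{C\in\cD}P_t(f;C)=P_t(M)+(1+t)R(t),
\end{equation}
where the coefficients lie in $\NN\cup\{\infty\}$ and the $i$th coefficient of $R$ is the number of finite bars of degree $i$. Two other natural candidates for the local term make even the weak Morse inequalities false (Example \ref{cantor}).

Two refinements keep their force when the sum in \eqref{intro} is infinite. First, there are local numbers $\mu_i(C)\leqslant m_i(C)$ whose sum over each $\cD_c$ is exactly the number of endpoints of bars at $c$ in the appropriate degrees. Second, the inequalities are carried by finitely many components, whose contributions are visible in all of their Morse neighbourhoods at once (Theorem \ref{finite}).

For a closed 1-form $\omega$ there is a prior question: does $\omega$ have a primitive near its zero set? Farber, Kappeler, Latschev and Zehnder \cite[\S2]{FKLZ} proved this when the cohomology class is integral or the zero set is a Euclidean neighbourhood retract. We prove it for all $C^\infty$ forms (Theorem \ref{exact}). In contrast with Sard's theorem, no finite degree of smoothness suffices, even in dimension three (Example \ref{Ck}). The Novikov inequalities follow for every smooth closed 1-form (Theorem \ref{novikov}).

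Morse neighbourhoods and the local numbers are introduced in \S\ref{sec:nbhd}, and the main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:witten} we deduce the conjecture of \cite{LNV} from the case proved there, and conclude that the left side of \eqref{intro} counts exponentially small eigenvalues. Closed 1-forms are treated in \S\ref{sec:forms}, and \S\ref{sec:examples} contains the examples.

\section{Morse neighbourhoods of arbitrary critical components}\label{sec:nbhd}

Let $M$ be a compact smooth manifold and $f\colon M\to\RR$ a $C^1$ function. For use in \S\ref{sec:forms} we allow a boundary $\partial M=\partial_-M\sqcup\partial_+M$ containing no critical point, where $\partial_-M$ (respectively $\partial_+M$) is either empty or the set on which $f$ is minimal (respectively maximal). A \emph{level} is any real number, required to exceed $\min f$ if $\partial_-M\neq\emptyset$. We write
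$$K_c=\Crit(f)\cap f^{-1}(c),\qquad X^u=\{x\in X:f(x)<u\}\quad\text{for }X\subseteq M.$$
Dimensions and sums take values in $\NN\cup\{\infty\}$, a sum being the supremum of its finite subsums.

Fix a Riemannian metric, and a smooth vector field $Y$ which vanishes on $\Crit(f)\cup\partial M$ and satisfies $df(Y)<0$ elsewhere. One obtains $Y$ by adding countably many local fields with rapidly decreasing positive coefficients. Let $\psi_\tau$ be its flow.

\begin{defn}\label{Mn}
A \emph{Morse neighbourhood} with levels $a<b$ is an open set $N\subseteq M^b$ containing a set $Q$ (a \emph{core}), closed in $M^b$ and disjoint from $M^a$, such that

(a) every critical point in $N\setminus N^a$ lies in $Q$;

(b) $H_*(N^u\setminus Q,N^a)=0$ for $a\leqslant u\leqslant b$.

\noindent The levels are part of the data, and $b-a$ is the \emph{height} of $N$. We call $N$ a Morse neighbourhood of $C\in\cD_c$ if $C\subseteq N$ and $a<c<b$.
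\end{defn}

The definition involves neither the metric nor $Y$. The following construction is in the manner of \cite{GM}.

\begin{lemma}\label{exist}
Let $O$ be an open neighbourhood of $C\in\cD_c$. For all sufficiently small $\eta>0$ there is a Morse neighbourhood of $C$ in $O$ with levels $c\pm\eta$.
\end{lemma}

\begin{proof}
As $K_c$ is compact, $C$ is the intersection of the open and closed subsets of $K_c$ containing it, and one of these, $V$, lies in $O$. Choose open sets $B',B$ with
$$V\subseteq B',\qquad\overline{B'}\subseteq B,\qquad \overline B\subseteq O\setminus\partial M,\qquad \overline B\cap K_c=V.$$
For small $\epsilon>0$ the compact set $(\overline B\setminus B')\cap f^{-1}[c-\epsilon,c+\epsilon]$ contains no critical point, so $-df(Y)\geqslant\kappa|Y|$ on it for some $\kappa>0$. Decrease $\epsilon$ until $2\epsilon<\kappa\operatorname{dist}(B',M\setminus B)$. Then any piece of trajectory which lies in $f^{-1}(c-\epsilon,c+\epsilon)$ and meets $B'$ stays in $B$. The union $W$ of these pieces is open.

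For $0<\eta<\epsilon$ put $a=c-\eta$, $b=c+\eta$, $N=W^b$ and
$$Q=\{x\in N:f(\psi_\tau x)\geqslant a\text{ for all }\tau\geqslant0\}.$$
If $x\in M^b$ is a limit of points of $Q$, its forward trajectory stays in $\overline B\cap f^{-1}[a,b]$. The limit points of this trajectory are critical, so they lie in $B'$. Hence $x\in W$, and so $x\in Q$. Thus $Q$ is closed in $M^b$.

Condition (a) is clear. For (b), multiply $Y$ by $\chi\circ f$, where $\chi$ is smooth, zero on $(-\infty,c-\epsilon]$ and positive elsewhere. The resulting forward flow preserves $N^u\setminus Q$ and $N^a$, and carries each compact subset of the former into the latter in finite time.
\end{proof}

\begin{lemma}\label{proj}
Let $N$ be a Morse neighbourhood with levels $a<b$ and core $Q$. For $a\leqslant s\leqslant u\leqslant b$ there is a map
$$\pi\colon H_*(M^u,M^s)\to H_*(N^u,N^s)$$
which is left inverse to the map induced by inclusion and vanishes on classes represented by chains missing $Q$. These maps commute with the maps given by increasing $s$ and $u$.
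\end{lemma}

\begin{proof}
By (b) and the exact sequence of a triple, $H_*(N^u\setminus Q,N^s\setminus Q)=0$. By excision, $H_*(N^s\cup(N^u\setminus Q),N^s)=0$. This and a second excision show that the inclusions induce isomorphisms
$$H_*(N^u,N^s)\cong H_*\bigl(N^u,N^s\cup(N^u\setminus Q)\bigr)\cong H_*\bigl(M^u,M^s\cup(M^u\setminus Q)\bigr);$$
all the sets involved are open. Let $\pi$ be the natural map from $H_*(M^u,M^s)$ to the last group, followed by the inverse isomorphism.
\end{proof}

In particular, for disjoint Morse neighbourhoods $N_1,\dots,N_k$ with the same levels,
\begin{equation}\label{inject}
\textstyle\bigoplus_j H_*(N_j^u,N_j^s)\to H_*(M^u,M^s)\quad\text{is injective.}
\end{equation}

\begin{defn}\label{type}
For a Morse neighbourhood $N$ with levels $a<b$, and for $a<c<b$, let
$$m_i(N)=\dim H_i(N,N^a),\qquad \mu_i(N,c)=\min_{c<u\leqslant b}\rank\bigl(H_i(N^u,N^a)\to H_i(N,N^c)\bigr).$$
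The \emph{type numbers} and \emph{reduced type numbers} of $C\in\cD_c$ are
$$m_i(C)=\sup_{O,\epsilon}\ \inf_N\ m_i(N),\qquad \mu_i(C)=\sup_{O,\epsilon}\ \inf_N\ \mu_i(N,c).$$
Here $O$ runs over the open neighbourhoods of $C$, $\epsilon$ over the positive numbers, and $N$ over the Morse neighbourhoods of $C$ in $O$ of height less than $\epsilon$. We put $P_t(f;C)=\sum_im_i(C)t^i$.
\end{defn}

These numbers depend only on the germ of $f$ along $C$. They are unchanged if a constant is added to $f$ or if $f$ is multiplied by a positive constant. If $F^u$ is the image of $H_i(N^u,N^a)$ in $H_i(N,N^a)$, the rank in Definition \ref{type} is $\dim F^u/F^c$. Therefore
\begin{equation}\label{mum}
\sum_{a<c<b}\mu_i(N,c)\leqslant m_i(N),\qquad\text{and so}\qquad\mu_i(C)\leqslant m_i(C).
\end{equation}

\section{The Morse inequalities}\label{sec:main}

We first recall the barcode of $f$. Put $\HH_i(u)=H_i(M^u,\partial_-M)$ if $u$ is a level, and $\HH_i(u)=0$ otherwise. For $s<u$ the map $\HH_i(s)\to\HH_i(u)$ has finite rank, since a compact polyhedron lies between $M^s$ and $M^u$. Also $\HH_i(u)=\varinjlim_{s<u}\HH_i(s)$, since singular chains have compact support.

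By \cite[Corollary 3.6]{CCS}, a system with these two properties is a direct sum of interval modules. That is, there is a family $\cB_i$ of intervals, the \emph{bars of degree $i$}, such that $\HH_i(u)$ has a basis indexed by the bars containing $u$, and the maps send each basis vector to the one with the same index if it exists, and to zero otherwise. The direct limit property forces each bar to have the form $(p,q]$, where $q=\infty$ stands for $(p,\infty)$.

There are $\dim H_i(M,\partial_-M)$ infinite bars of degree $i$. Let $r_i$ be the number of finite ones, and let
$$e_i(c)=\#\{\text{bars of degree $i$ beginning at }c\}+\#\{\text{bars of degree $i-1$ ending at }c\}.$$
A collar of the boundary shows that $e_i(c)=0$ for $c\in f(\partial M)$.

\begin{theorem}\label{main}
Let $f$ be any $C^1$ function as in \S\ref{sec:nbhd}. Then for all $c$ and $i$
\begin{equation}\label{level}
\sum_{C\in\cD_c}\mu_i(C)=e_i(c).
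\end{equation}
Moreover $\sum_{C\in\cD}m_i(C)=\sum_{C\in\cD}\mu_i(C)$, and
\begin{equation}\label{total}
\sum_{C\in\cD}P_t(f;C)=P_t(M,\partial_-M)+(1+t)\sum_i r_it^i .
\end{equation}
\end{theorem}

The ascending inequalities are obtained by applying this to $-f$. We prepare for the proof with a standard count.

\begin{lemma}\label{rank}
For levels $a\leqslant s\leqslant u\leqslant b$ the rank of $H_i(M^u,M^a)\to H_i(M^b,M^s)$ is
$$\#\{(p,q]\in\cB_i:s\leqslant p<u,\ q\geqslant b\}+\#\{(p,q]\in\cB_{i-1}:p<a,\ s\leqslant q<u\}.$$
\end{lemma}

\begin{proof}
Let $S^u$ be the singular complex of $(M^u,\partial_-M)$, with cycles $Z^u$ and boundaries $B^u$. The image in question is the space of $x\in S_i^u$ with $\partial x\in S^a$, modulo those lying in $S^s_i+B^b_i$. The operator $\partial$ maps it onto
$$\frac{B^u_{i-1}\cap S^a}{B^s_{i-1}\cap S^a}\cong\frac{\ker(\HH_{i-1}(a)\to\HH_{i-1}(u))}{\ker(\HH_{i-1}(a)\to\HH_{i-1}(s))},$$
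with kernel
$$\frac{Z_i^u+B_i^b}{Z_i^s+B_i^b}\cong\frac{\im(\HH_i(u)\to\HH_i(b))}{\im(\HH_i(s)\to\HH_i(b))}.$$
Now count basis vectors.
\end{proof}

If $a<c<u<b$, the rank of $H_i(M^u,M^a)\to H_i(M^b,M^c)$ is therefore finite, and for $u$ close to $c$ it equals
$$e_i(c;a,b)=\#\{(c,q]\in\cB_i:q\geqslant b\}+\#\{(p,c]\in\cB_{i-1}:p<a\}.$$
These are essentially Morse's cap numbers \cite{Morse,BMS}. Their supremum over $a$ and $b$ is $e_i(c)$.

The next proposition is the main step. A homology class appearing at level $c$ may be spread over infinitely many components. We break the tie between the components by ordering them, and record where the class first appears.

\begin{prop}\label{key}
Let $a<c<b$ be levels with $c\notin f(\partial M)$. There is a list of $e_i(c;a,b)$ elements of $\cD_c$, repetitions allowed, with the following property. If $N$ is any Morse neighbourhood whose levels satisfy $a\leqslant a'<c<b'\leqslant b$, then $\mu_i(N,c)$ is at least the number of members of the list contained in $N$.
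\end{prop}

\begin{proof}
For open $U\subseteq M^b$ and compact $A\subseteq K_c$ put
$$G(U)=\im\bigl(H_i(M^c\cup U,M^a)\to H_i(M^b,M^c)\bigr),\qquad G[A]=\bigcap_{U\supseteq A}G(U).$$
Since $G(M^u)$ is finite-dimensional for $c<u<b$, we have $G[A]=G(U)$ for all sufficiently small open $U\supseteq A$. Clearly $G[\emptyset]=0$.

If $U\supseteq K_c$, the open set $\psi_1^{-1}(M^c\cup U)$ contains $\{f\leqslant c\}$, and hence contains $M^u$ for some $u\in(c,b)$. The forward flow preserves all sublevel sets, so $G(M^u)\subseteq G(U)$. It follows that $G[K_c]=\bigcap_{c<u<b}G(M^u)$, which has dimension $e_i(c;a,b)$.

\emph{Construction of the list.} The compact metric space $K_c$ has countably many open and closed subsets $V_1,V_2,\dots$. The function $\theta=\sum_k3^{-k}\mathbf 1_{V_k}$ is continuous on $K_c$, and its nonempty fibres are the elements of $\cD_c$. Let $A(\lambda)=\{\theta\leqslant\lambda\}$. The spaces $G[A(\lambda)]$ increase from $0$ to $G[K_c]$. They are right-continuous in $\lambda$, because any neighbourhood of $A(\lambda)$ contains $A(\lambda')$ for some $\lambda'>\lambda$.

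Let $\lambda_1<\dots<\lambda_l$ be the points where they jump. Put $G_0=0$, $G_j=G[A(\lambda_j)]$ and $d_j=\dim G_j/G_{j-1}$. Then $G[A(\lambda)]\subseteq G_{j-1}$ for $\lambda<\lambda_j$. Each $\lambda_j$ is a value of $\theta$, since otherwise $A(\lambda_j)=A(\lambda)$ for some $\lambda<\lambda_j$. The list consists of the components $C_j=\theta^{-1}(\lambda_j)$, each repeated $d_j$ times.

\emph{Choice of representatives.} Let $N$ be as in the statement, with core $Q$. Fix $u\in(c,b']$, and let $J=\{j:C_j\subseteq N\}$. The set $V=N\cap K_c=Q\cap K_c$ is open and closed in $K_c$. Choose disjoint open sets $U',U''$ with
$$V\subseteq U'\subseteq N^u,\qquad K_c\setminus V\subseteq U''\subseteq M^u\setminus Q.$$
For $j\in J$ the compact set $A(\lambda_j)\setminus V$ misses $C_j$, so it lies in $A(\lambda)$ for some $\lambda<\lambda_j$. It therefore has an open neighbourhood $U_j\subseteq U''$ with
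\begin{equation}\label{lower}
G(U_j)\subseteq G_{j-1}.
\end{equation}
Intersecting each $U_j$ with the later ones, we may assume that the $U_j$ increase with $j\in J$. As $U'\cup U_j\supseteq A(\lambda_j)$, we can choose $d_j$ classes in $H_i(M^c\cup U'\cup U_j,M^a)$ whose images in $H_i(M^b,M^c)$ span a complement of $G_{j-1}$ in $G_j$. Send all these classes, for $j\in J$, along
$$H_i(M^u,M^a)\to H_i(M^u,M^{a'})\xrightarrow{\ \pi\ }H_i(N^u,N^{a'})\to H_i(N,N^c).$$
It suffices to show that their images are linearly independent, since the last map then has rank at least $\sum_{j\in J}d_j$ for every $u$.

\emph{Independence.} Suppose that a nontrivial linear combination has image zero, and let $j$ be the largest index occurring in it. The combination is represented by a chain $z$ in $M^c\cup U'\cup U_j$, with $\partial z$ in $M^a$, whose class in $H_i(M^b,M^c)$ does not lie in $G_{j-1}$. After subdivision $z=z_0+z'+z''$, with the three terms in $M^c$, $U'$ and $U_j$ respectively. The chain $\partial z'+\partial z''$ lies in $M^c$. Since $U'\cap U_j=\emptyset$, so do $\partial z'$ and $\partial z''$ separately.

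By Lemma \ref{proj} the image of our combination in $H_i(N,N^c)$ is $[z']$. Hence $z'=\partial y+w$ with $y$ in $N$ and $w$ in $N^c$. Now
$$z-\partial y=z_0+w+z''$$
is a chain in $M^c\cup U_j$, its boundary $\partial z$ lies in $M^a$, and it has the same class as $z$ in $H_i(M^b,M^c)$. That class thus lies in $G(U_j)$, contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of \eqref{level} vanish unless $c$ is a level outside $f(\partial M)$, so assume that it is. Fix levels $a<c<b$. A Morse neighbourhood of $C\in\cD_c$ of small height has its levels in $[a,b]$. Thus $\mu_i(C)$ is at least the multiplicity of $C$ in the list of Proposition \ref{key}. Summing over $C$ and taking the supremum over $a,b$ gives $\sum_{C\in\cD_c}\mu_i(C)\geqslant e_i(c)$.

Conversely, take distinct $C_1,\dots,C_k\in\cD_c$ and integers $n_j\leqslant\mu_i(C_j)$. By Lemma \ref{exist}, for small $\eta$ the $C_j$ have disjoint Morse neighbourhoods $N_j$, with levels $c\pm\eta$, such that $\mu_i(N_j,c)\geqslant n_j$. By \eqref{inject},
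$$\textstyle\sum_jn_j\leqslant e_i(c;c-\eta,c+\eta)\leqslant e_i(c).$$
This proves \eqref{level}.

If instead $n_j\leqslant m_i(C_j)$, the same argument and Lemma \ref{rank} give, for all small $\eta$,
$$\sum_jn_j\leqslant\dim H_i(M^{c+\eta},M^{c-\eta})\leqslant\sum_{c-\eta\leqslant c'<c+\eta}e_i(c').$$
Given finitely many elements of $\cD$, apply this at each of their levels, with $\eta$ so small that the intervals are disjoint. Using \eqref{level} and \eqref{mum} we obtain
$$\sum_{C\in\cD}m_i(C)\leqslant\sum_ce_i(c)=\sum_{C\in\cD}\mu_i(C)\leqslant\sum_{C\in\cD}m_i(C).$$
Finally $\sum_ce_i(c)=\dim H_i(M,\partial_-M)+r_i+r_{i-1}$, which gives \eqref{total}.
\end{proof}

\begin{rem}\label{recover}
Suppose that $M$ is closed, $f$ is smooth and $\cD$ is finite. In \cite[\S1]{KP} each $C\in\cD_c$ is given arbitrarily small cylindrical neighbourhoods $\cN_C\subseteq f^{-1}[c-\delta_-,c+\delta_+]$, whose sides consist of gradient trajectories. The interior of $\cN_C$ satisfies Definition \ref{Mn}, with $a=c-\delta_-/2$, $b=c+\delta_+$ and core the set of its points which flow down to $C$. Hence
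$$\mu_i(C)\leqslant m_i(C)\leqslant\dim H_i(\cN_C,\partial_-\cN_C).$$
Summed over $\cD_c$, both outer terms give $\dim H_i(M^{c+\eta},M^{c-\eta})=e_i(c)$ for small $\eta$. So all three terms are equal, and \eqref{total} reduces to \eqref{KPineq}.
\end{rem}

Proposition \ref{key} also gives a form of the inequalities involving no limits and only finite sums.

\begin{theorem}\label{finite}
Let $f$ be a $C^1$ function on a closed manifold $M$, let $\delta>0$, and let $r_i^\delta$ be the number of finite bars of degree $i$ and length greater than $\delta$. There are polynomials $p_C(t)$ with coefficients in $\NN$, zero for all but finitely many $C\in\cD$, such that
$$\sum_{C\in\cD}p_C(t)=P_t(M)+(1+t)\sum_ir_i^\delta t^i,$$
and such that every Morse neighbourhood $N$ with levels $a<b\leqslant a+\delta$ satisfies, coefficient by coefficient,
$$P_t(N,N^a)\geqslant\sum_{C\subseteq N,\ a<f(C)<b}p_C(t).$$
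\end{theorem}

\begin{proof}
Only finitely many bars are longer than $\delta$, since each contains two consecutive points of a fixed finite grid and the maps $\HH_i(s)\to\HH_i(u)$ have finite rank. At each $c$ their contribution to $e_i(c)$ is at most $e_i(c;c-\delta,c+\delta)$. Keep that many members of the list which Proposition \ref{key} gives for the levels $c\pm\delta$, and let the coefficient of $t^i$ in $p_C$ be the number of times $C$ is kept. The identity follows by counting endpoints, and the inequality from the proposition and \eqref{mum}.
\end{proof}

\section{Type numbers and Witten's deformation}\label{sec:witten}

Let $M$ be a closed Riemannian manifold and take $\FF=\RR$. For a Lipschitz function $f$ and $h>0$ let $d_{f,h}=e^{-f/h}(hd)e^{f/h}$. The Witten Laplacian is the operator associated with the quadratic form $\|d_{f,h}\alpha\|^2+\|d_{f,h}^*\alpha\|^2$ on $W^{1,2}$. It has compact resolvent, and its kernel on $i$-forms has dimension $\dim H_i(M)$.

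Fix $i$. Let $\lambda_1(f,h)\leqslant\lambda_2(f,h)\leqslant\cdots$ be the nonzero eigenvalues on $i$-forms. Let $\ell_1(f)\geqslant\ell_2(f)\geqslant\cdots$ be the lengths of the finite bars of degrees $i$ and $i-1$, followed by zeros if there are finitely many. (The construction of the barcode used only the continuity of $f$.)

The first assertion below gives the Main Conjecture of \cite{LNV}. The analytic work is all in \cite{LNV}. We add only a comparison of eigenvalues, by an argument due to Dodziuk \cite{Dodziuk} (see \cite{Jammes} for the Witten Laplacian).

\begin{theorem}\label{witten}
For every Lipschitz $f$ and every $k$,
$$\lim_{h\to0}-h\log\lambda_k(f,h)=2\ell_k(f).$$
If $f$ is $C^1$, the number of eigenvalues on $i$-forms which are zero or exponentially small as $h\to0$ is therefore $\sum_{C\in\cD}m_i(C)$.
\end{theorem}

\begin{proof}
For a smooth Morse function $g$, the theorem of \cite[\S1.3]{LNV} gives this limit when $\ell_k(g)>0$. It also says that, for each $\epsilon>0$, the other nonzero eigenvalues exceed $e^{-\epsilon/h}$ when $h$ is small. Each $\lambda_k(g,h)$ is bounded as $h\to0$, by the min-max principle with fixed test forms. So the formula holds for $g$ and all $k$.

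Multiplication by $e^{f/h}$ identifies $d_{f,h}$ with $hd$, acting on $L^2$ forms with the norm $\|\alpha\|_f^2=\int_M|\alpha|^2e^{-2f/h}$. By the Hodge decomposition, the $\lambda_k(f,h)$ are obtained by merging the min-max values of
$$\frac{h^2\|d\alpha\|_f^2}{\inf_{d\beta=0}\|\alpha+\beta\|_f^2}$$
on $\operatorname{Dom}(d)/\ker d$ in degrees $i$ and $i-1$. These two vector spaces do not depend on $f$. If $\sup|f-g|\leqslant\epsilon$, replacing $f$ by $g$ changes the numerator and the denominator by factors of at most $e^{2\epsilon/h}$ each. Hence
$$|h\log\lambda_k(f,h)-h\log\lambda_k(g,h)|\leqslant4\epsilon\qquad\text{for all }h.$$
By the stability theorem \cite{CSGO}, the barcodes of $f$ and $g$ can be matched so that endpoints move by at most $\epsilon$ and unmatched bars have length at most $2\epsilon$. Thus $|\ell_k(f)-\ell_k(g)|\leqslant2\epsilon$. Approximating $f$ uniformly by Morse functions proves the formula. The last assertion follows from \eqref{total}.
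\end{proof}

\section{Closed 1-forms and Novikov inequalities}\label{sec:forms}

Let $\omega$ be a smooth closed 1-form on a closed connected $n$-manifold $M$, with zero set $Z$ and period homomorphism $\xi\colon H_1(M;\ZZ)\to\RR$. Put $\Lambda=H_1(M;\ZZ)/\ker\xi\cong\ZZ^r$, and let $\rho\colon\tilde M\to M$ be the covering with group $\Lambda$. Then $\rho^*\omega=dF$, where $F(gx)=F(x)+\xi(g)$ for $g\in\Lambda$.

We use Yomdin's quantitative Sard theorem \cite{Yomdin}: the critical values of a $C^k$ function on a closed ball in $\RR^n$ can be covered by $O(\epsilon^{-n/k})$ intervals of length $\epsilon$ as $\epsilon\to0$.

\begin{theorem}\label{exact}
Every smooth closed 1-form on a closed manifold is exact on a neighbourhood of its zero set.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected, $r\geqslant1$ and $Z\ne\emptyset$. For open $U\supseteq Z$ let $E(U)\subseteq\Lambda\otimes\RR=\RR^r$ be the span of the classes of loops in $U$. Choose $U_0$ so that $\dim E(U_0)$ is minimal. Then $E(U_0)=E(U_0\cap U)\subseteq E(U)$ for every $U$. It suffices to show that $\xi(v)=0$ for each $v\in E(U_0)$.

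Choose a relatively compact open set $B\subseteq\tilde M$ with $\rho(B)=M$. There is $L\geqslant1$ such that $\|g\|_\infty\leqslant L$ whenever $B\cap gB\neq\emptyset$. Fix $k>nr$. By Yomdin's theorem the critical values of $F|_B$ are covered by open intervals $I_1,\dots,I_\nu$ of length $\epsilon$, where $\nu=O(\epsilon^{-n/k})$. Let $y_j$ be the centre of $I_j$, and put
$$O_j=B\cap F^{-1}(I_j),\qquad U=\textstyle\bigcup_j\rho(O_j)\supseteq Z.$$

Form a directed graph with vertices $1,\dots,\nu$ and an edge from $j$ to $j'$, labelled $g$, whenever $O_j\cap gO_{j'}\ne\emptyset$. For such an edge $\|g\|_\infty\leqslant L$ and $|\xi(g)-(y_j-y_{j'})|\leqslant\epsilon$. A simple cycle has at most $\nu$ edges, so the sum $w$ of its labels satisfies
\begin{equation}\label{short}
\|w\|_\infty\leqslant L\nu,\qquad|\xi(w)|\leqslant\nu\epsilon.
\end{equation}

A loop in $U$ with class $\gamma\in\Lambda$ lifts to a path covered by a chain of sets $g_0O_{j_0},\dots,g_lO_{j_l}$, each meeting the next, with $j_l=j_0$ and $g_l=g_0+\gamma$. Thus $\gamma$ is the sum of the labels of a closed walk, and this walk splits into simple cycles. Hence $E(U)$ lies in the span of the vectors $w\in\Lambda$ satisfying \eqref{short}.

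We can therefore write $v=x_1w_1+\dots+x_sw_s$, where $s\leqslant r$ and the $w_j$ are linearly independent integer vectors satisfying \eqref{short}. Some $s\times s$ minor of their matrix is a nonzero integer, so Cramer's rule gives $|x_j|\leqslant r!\,\|v\|_\infty(L\nu)^{r-1}$. Consequently
$$|\xi(v)|\leqslant r\cdot r!\,\|v\|_\infty L^{r-1}\nu^r\epsilon=O(\epsilon^{1-nr/k}).$$
Since $v$ does not depend on $\epsilon$, letting $\epsilon\to0$ gives $\xi(v)=0$.
\end{proof}

Thus $\omega=df$ near $Z$, and $f$ is constant on each component $C$ of $Z$ by Sard's theorem. We define $P_t(\omega;C)=P_t(f;C)$, which does not depend on the choice of $f$. Recall that the Novikov number $\beta_i(\xi)$ is the rank of $H_i(\tilde M)$ over $\FF[\Lambda]$.

\begin{theorem}\label{novikov}
For every smooth closed 1-form $\omega$ on a closed connected manifold,
$$\sum_{C}P_t(\omega;C)=\sum_i\beta_i(\xi)t^i+(1+t)R(t),$$
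where $C$ runs over all components of the zero set and $R$ has coefficients in $\NN\cup\{\infty\}$. The same holds with the reduced type numbers.
\end{theorem}

\begin{proof}
For $\xi=0$ this is Theorem \ref{main}, so let $\xi\neq0$. Theorem \ref{exact} makes the usual rational approximation possible. Loops near $Z$ are trivial in $\Lambda$, so the $r$ coordinate functions on $\Lambda$ are represented by closed forms $\eta_j$ which vanish near $Z$. For small $x\in\RR^r$ the form $\omega'=\omega+\sum x_j\eta_j$ has zero set $Z$ and equals $\omega$ near $Z$. Its class $\xi'$ ranges over a neighbourhood of $\xi$ in $\operatorname{Hom}(\Lambda,\RR)$.

A triangulation of $M$ gives a finite free chain complex for $\tilde M$ over $\FF[\Lambda]$. In each nonzero boundary matrix choose a nonzero minor of maximal size. Choose $\xi'$ nonzero, rational, and injective on the finitely many elements of $\Lambda$ occurring in these minors. The substitution $\FF[\Lambda]\to\FF[\xi'(\Lambda)]$ then preserves the ranks of the matrices, so $\beta_i(\xi')=\beta_i(\xi)$. Replacing $\omega$ by a positive multiple of $\omega'$, we may assume that its group of periods is $\ZZ$.

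Now $F$ is proper, and after adding a constant we may assume that $0$ is a regular value. Put $\Sigma=F^{-1}(0)$ and $W_k=F^{-1}[0,k]$. The interior of $W_1$ maps diffeomorphically onto an open set containing $Z$. By Theorem \ref{main} for $W_1$, it remains to show that
\begin{equation}\label{cut}
P_t(W_1,\Sigma)=\sum_i\beta_i(\xi)t^i+(1+t)R'(t)
\end{equation}
for a polynomial $R'$ with coefficients in $\NN$.

The triples $(W_{k+1},W_k,\Sigma)$ give $kP_t(W_1,\Sigma)=P_t(W_k,\Sigma)+(1+t)R_k(t)$, where $R_k$ has nonnegative coefficients. The manifold $\tilde M/k\ZZ$ is obtained by gluing the ends of $W_k$, so its Betti numbers differ from those of $(W_k,\Sigma)$ by a bounded amount. They equal $k\beta_i(\xi)+O(1)$, as one sees by putting the chain complex of $\tilde M$ in Smith normal form over $\FF[T^{\pm1}]$ and reducing modulo $T^k-1$. Dividing by $k$ and letting $k\to\infty$ gives \eqref{cut} with $R'=\lim R_k/k$. The coefficients of $R'$ are nonnegative, and they are integers because those of $(1+t)R'$ are.
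\end{proof}

\section{Examples}\label{sec:examples}

The first two examples are smooth functions on the circle. If $a<b$ are regular values of such a function, a component of $f^{-1}[a,b]$ gives a Morse neighbourhood: delete any end at level $b$, and extend slightly past any end at level $a$.

\begin{example}
Let $f(x)=e^{-1/x^2}\sin(1/x)$ near $0$, and let $C=\{0\}$. Consider the component of $f^{-1}[a,b]$ containing $0$. Its Poincar\'e polynomial is $t$ when $|a|$ is much smaller than $b$, and $1$ when $b$ is much smaller than $|a|$. When $a=-b$ it is $0$, since $f$ is odd. So the lower limit in Definition \ref{type} is not a limit, and $P_t(f;C)=0$. By contrast, the local cohomology $\varinjlim_{U\ni0}H^1(U,U^0)$ used in sheaf theory is infinite-dimensional.
\end{example}

\begin{example}\label{cantor}
Let $f\leqslant0$ vanish exactly on a Cantor set $K_0$ and have one critical point, a minimum, in each complementary arc. Each minimum contributes $1$, and each $x\in K_0$ contributes $t$. Indeed the components of $\{f\geqslant a\}$ give $P_t(f;\{x\})\leqslant t$. Conversely, for any Morse neighbourhood $N$ of $x$, the image of the fundamental class under $\pi$ maps to a generator of $H_1(N,N\setminus\{x\})$.

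Two other natural definitions of the local term fail here. The first is $\varprojlim_{U\ni x}H_*(U,U^0)$. For a short arc $U$ with ends outside $K_0$, the group $H_1(U,U^0)$ consists of the locally constant functions on $U\cap K_0$, and the maps are extension by zero. So the inverse limit vanishes. The second is the lower limit of the Betti numbers of the Conley index over all isolating neighbourhoods. This vanishes too, since $x$ lies in arbitrarily short arcs with $f'>0$ at both ends. With either definition the total coefficient of $t$ would be $0$, although $H_1(S^1)\neq0$.
\end{example}

The proof of Theorem \ref{exact} needs only local primitives of class $C^k$ with $k>nr$. Our last example shows that the dependence on the rank $r$ cannot be removed.

\begin{example}\label{Ck}
\emph{For every finite $k\geqslant 1$ there is a closed 1-form of class $C^k$ on a closed 3-manifold which is not exact on any neighbourhood of its zero set.}

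Choose $r\geqslant2$ with $2^{1-r}(6r+2)^{k+1}<1$, and $\lambda\in(0,1)$ with $\lambda(3-\lambda)^{r-1}=1$. Then $\lambda<2^{1-r}$. The numbers $s_j=(3-\lambda)^{j-1}$, for $1\leqslant j\leqslant r$, satisfy
$$\lambda s_j=3s_j-s_{j+1}\quad(j<r),\qquad\lambda s_r=s_1=1.$$
Let $P=\{0\}\cup\{s_j,2s_j,3s_j:1\leqslant j\leqslant r\}$. Choose disjoint closed intervals $J_p\subset(0,1)$ of length $1/(6r+2)$ for $p\in P$, affine bijections $\tau_p\colon J_p\to[0,1]$, and $\phi_0\in C_c^\infty(0,1)$ equal to $p$ on $J_p$. Consider the map
$$\phi\mapsto\phi_0+\lambda\sum_{p\in P}\phi\circ\tau_p,$$
with each term extended by zero. It is a contraction of the space of $C^{k+1}$ functions on $[0,1]$ whose derivatives of order $0,\dots,k+1$ vanish at the ends. Regard its fixed point $\phi$ as a function on $S^1$. The set $A$ of critical values of $\phi$ contains $0$ and satisfies $P+\lambda A\subseteq A$.

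Make $A$ into a graph by joining $a$ to $a+s_j$ whenever both lie in $A$. In that case $\lambda a$ and $\lambda(a+s_j)$ are joined directly if $j=r$, and through $\lambda a+s_j$, $\lambda a+2s_j$, $\lambda a+3s_j$ if $j<r$. Since $0$ is joined to $1$, induction shows that all the powers $\lambda^m$ lie in the component of $0$.

Let $\Sigma$ be a closed orientable surface of genus $r$. It contains $r$ disjoint annuli $[0,3]\times S^1$, with coordinates $(x,z)$, such that the complement $\Sigma_0$ of their interiors is connected. Choose smooth functions $\chi_1,\chi_2$ on $[0,3]$ which vanish near $0$ and agree on $[0,2]$, with $\chi_2=1$ on $[1,3]$ and $\chi_1=0$ near $3$. On $\Sigma\times S^1$, with last coordinate $y$, let $\omega=d(\phi(y))$ over $\Sigma_0$, and over the $j$th annulus let
$$\omega=d\bigl((1-\chi_1(x))\,\phi(y)+\chi_1(x)\,\phi(z)-\chi_2(x)\,s_j\bigr).$$
This is a closed form of class $C^k$.

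For $a\in A$ choose a critical point $y_a$ of $\phi$ with value $a$. The zero set $Z$ of $\omega$ contains $\Sigma_0\times\{y_a\}$. If $a'=a+s_j\in A$, then over the $j$th annulus, with $z=y_{a'}$, it also contains
$$\{0\leqslant x\leqslant1,\ y=y_a\},\qquad\{x=1,\ y\in S^1\},\qquad\{1\leqslant x\leqslant3,\ y=y_{a'}\}.$$
So for fixed $o\in\Sigma_0$ all the points $(o,y_{\lambda^m})$ are joined by piecewise smooth paths in $Z$. Suppose that $\omega=dg$ near $Z$. Then $g$ takes a single value at these points. But $g(o,y)-\phi(y)$ is locally constant near the compact set $\Crit(\phi)$, so it takes finitely many values there. This is impossible, as the numbers $\phi(y_{\lambda^m})=\lambda^m$ are distinct.
\end{example}

\end{document}
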